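\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{idefn}[ithm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\Cs}{\mathrm C^*}
\newcommand{\Csr}{\mathrm C^*_{\mathrm r}}
\newcommand{\ddim}{\dim_{\mathrm{diag}}}
\newcommand{\tdim}{\dim_{\mathrm{tow}}}
\newcommand{\ftdim}{\dim_{\mathrm{ftow}}}
\DeclareMathOperator{\dad}{dad}
\DeclareMathOperator{\asdim}{asdim}
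\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{An additive bound for diagonal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the diagonal dimension of a $\Cs$-diagonal lies between the maximum and the sum of two numbers: the dynamic asymptotic dimension of its groupoid and the covering dimension of its spectrum. This turns the multiplicative upper bound of Li, Liao and Winter for crossed products into an additive one, extends it to all twisted principal \'etale groupoids, and answers a question of theirs in a stronger form.

The bound is sharp. Every aperiodic homeomorphism of a compact metrisable space $X$ has diagonal dimension and fine tower dimension $\dim X+1$. For free actions of $\Z^m$ on $n$-dimensional compact metrisable spaces, the possible values of diagonal dimension are exactly the integers from $\max\{m,n+1\}$ to $m+n$, and all of them occur for minimal actions.
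\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A free action $G\curvearrowright X$ of a countable group on a compact Hausdorff space has dimension of two kinds: at small scales across the orbits, and at large scales along them. Li, Liao and Winter found an invariant of the sub-$\Cs$-algebra $(C(X)\subset C(X)\rtimes_{\mathrm r}G)$ which is sensitive to both. This paper is concerned with how the two contributions combine.

\begin{idefn}[{\cite[Definition 2.1]{LLW}}]\label{def:ddim}
For an abelian sub-$\Cs$-algebra $D$ of $A$, the \emph{diagonal dimension} $\ddim(D\subset A)$ is the least $d$ for which $\mathrm{id}_A$ is a point-norm limit of compositions
\[
A\xrightarrow{\ \psi\ }F=F^{(0)}\oplus\ldots\oplus F^{(d)}\xrightarrow{\ \varphi\ }A
\]
of the following kind. The algebra $F$ is finite-dimensional and comes with a masa $D_F$. The map $\psi$ is completely positive and contractive (c.p.c.), and $\psi(D)\subset D_F$. Each $\varphi^{(i)}=\varphi|_{F^{(i)}}$ is c.p.c.\ order zero, and $\varphi$ takes matrix units with respect to $D_F$ to normalisers of $D$.
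\end{idefn}

We abbreviate $\ddim(C(X)\subset C(X)\rtimes_{\mathrm r}G)$ to $\ddim(X,G)$. The main theorem of Li, Liao and Winter \cite[Theorem 5.4]{LLW} compares this number with Kerr's tower dimension and fine tower dimension \cite{Ker}:
\begin{equation}\label{eq:LLW}
\ftdim(X,G)\le\ddim(X,G)\le(\tdim(X,G)+1)(\dim X+1)-1.
\end{equation}
For an \'etale groupoid $\cG$ they show that the dynamic asymptotic dimension $\dad(\cG)$ of \cite{GWY} is a lower bound. They ask whether, for principal $\cG$, the number $(\dad(\cG)+1)(\dim\cG^{(0)}+1)-1$ is an upper bound \cite[Question 6.11]{LLW}. This product is known to bound the nuclear dimension, also in the presence of a twist \cite{GWY,CDGHV,BL}.

Two later papers are close to our topic. Kopsacheilis \cite{Kop} computed the diagonal dimension of certain subhomogeneous pairs and deduced a multiplicative estimate for intermediate subalgebras. Li and Wang \cite{LW} used continued fractions to show that minimal circle homeomorphisms, and their products with Cantor systems, have $\ddim=\ftdim=2$. They ask when the two dimensions agree for free $\Z$-actions, and whether the value is still $2$ for non-minimal aperiodic homeomorphisms of the circle.

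\bigskip

Our main result (Theorem~\ref{thm:main} below) replaces the product by a sum.

\begin{ithm}\label{thm:B}
For every twist $\Sigma$ over a principal, locally compact, Hausdorff, \'etale groupoid $\cG$ with unit space $X$,
\[
\max\{\dad(\cG),\dim X\}\le\ddim\big(C_0(X)\subset\Csr(\cG,\Sigma)\big)\le\dad(\cG)+\dim X.
\]
In particular, every free action on a compact Hausdorff space satisfies
\[
\ddim(X,G)\le\dad(X,G)+\dim X\le\tdim(X,G)+\dim X.
\]
\end{ithm}

The substance is in the upper bound; without the twist, the lower bound is contained in \cite{LLW}. The upper bound answers \cite[Question 6.11]{LLW}. It is strictly smaller than the one in \eqref{eq:LLW} whenever $\tdim(X,G)$ and $\dim X$ are finite and nonzero. Together with new lower bounds for fine tower dimension it yields exact values (Corollary~\ref{cor:exact}).

\begin{ithm}\label{thm:C}
Let $G$ act freely on a nonempty compact metrisable space $X$. Then
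\[
\ddim(X,G)=\ftdim(X,G)=\asdim(G)+\dim X
\]
in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $G$ is infinite and virtually cyclic;
\item[\rm(ii)] $G$ is finitely generated and virtually nilpotent, and $X$ is a closed aspherical manifold;
\item[\rm(iii)] $G$ is finitely generated and virtually abelian, and the action is equicontinuous.
\end{enumerate}
\end{ithm}

Case (i) settles both questions of Li and Wang for metrisable spaces. One might guess that the upper bound is always attained, but this fails already for $\Z^2$. For free abelian groups we determine all possible values (Theorem~\ref{thm:range}).

\begin{ithm}\label{thm:D}
Let $m\ge1$ and $n\ge0$. The diagonal dimensions of free $\Z^m$-actions on $n$-dimensional compact metrisable spaces are exactly the integers $d$ with $\max\{m,n+1\}\le d\le m+n$. Each value is attained by a minimal action.
\end{ithm}

\bigskip

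Let us indicate how the saving in Theorem~\ref{thm:B} comes about. Put $m=\dad(\cG)$ and $n=\dim X$. As in \cite{GWY}, an almost invariant partition of unity localises the problem to $m+1$ compact subgroupoids, whose orbit spaces have dimension at most $n$ (Section~\ref{sec:groupoids}). Colouring fine covers of these spaces independently costs $(m+1)(n+1)$ colours, so we colour them all at once. In $\R^n$ there are $m+1$ brick patterns which can share $m+n+1$ colours. Using dynamic asymptotic dimension a second time, at a much larger scale, we map the orbit spaces to $\R^n$ in such a way that the maps nearly agree on overlaps, and oscillate so fast that the preimage of every brick falls into small pieces. This is done in Section~\ref{sec:colouring}. In Section~\ref{sec:main} the resulting covers are turned into completely positive approximations. Theorems~\ref{thm:C} and~\ref{thm:D} are proved in Sections~\ref{sec:actions} and~\ref{sec:examples}.

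Staggered bricks go back to Lebesgue, and additive estimates are known for some purely dynamical dimensions; see B\"onicke's product theorem \cite{Bon} and the work of Wu and Zacharias on amenability dimension reported in \cite[Section 8]{Saw}. Those dimensions are lower bounds for diagonal dimension, so these results do not bound it from above.

\section{Compact subgroupoids}\label{sec:groupoids}

\noindent
In this section we fix notation and put dynamic asymptotic dimension into the form in which we will use it.

Groupoids are locally compact, Hausdorff and \'etale, but need not be second countable. We write $X=\cG^{(0)}$ for the unit space, $r$ and $s$ for range and source, and $\cG_x=s^{-1}(x)$. A \emph{bisection} is a set on which $r$ and $s$ are injective, and $\cG$ is \emph{principal} if $(r,s)$ is injective. Subgroupoids need not be open or contain $X$. Supports are closed.

By $\dim X$ we mean the supremum of the covering dimensions of the compact subsets of $X$; for $\sigma$-compact $X$ this is the usual covering dimension. Every open cover of a compact Hausdorff space of dimension at most $n$ has a finite open refinement which can be coloured with $n+1$ colours so that distinct sets of the same colour are disjoint \cite[Proposition 1.5]{KW}. We often use that continuous maps between compact Hausdorff spaces are closed. Thus an open set containing the preimage of a set $B$ also contains the preimage of a neighbourhood of $B$.

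\begin{defn}[{\cite[Definition 5.1]{GWY}}]
One has $\dad(\cG)\le m$ if, for each open relatively compact $W\subset\cG$, the set $s(W)\cup r(W)$ can be covered by open sets $U_0,\ldots,U_m\subset X$ such that each $\{g\in W\mid s(g),r(g)\in U_j\}$ generates a relatively compact subgroupoid. For a transformation groupoid we write $\dad(X,G)$.
\end{defn}

We prefer compact subgroupoids to open ones, because their orbit spaces are Hausdorff.

\begin{lem}\label{lem:compact}
{\rm(i)} A relatively compact subgroupoid which is generated by a compact set is compact.

{\rm(ii)} Let $H$ be a compact subgroupoid of a principal groupoid $\cG$, and let $\pi:H^{(0)}\to Y$ be the quotient map onto its orbit space. Then $\pi$ has finite fibres, and $Y$ is a compact Hausdorff space with $\dim Y\le\dim X$.
\end{lem}

\begin{proof}
A relatively compact subgroupoid $H$ is covered by finitely many bisections, say $p$, so $|H\cap\cG_x|\le p$ for all $x$.

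(i) Let $K=K^{-1}$ be a compact generating set. If $g_t\cdots g_1$ is a shortest nonempty word in $K$ representing an element of $H$, then the partial products $g_i\cdots g_1$ are distinct and have the same source. Hence $H=K\cup K^2\cup\ldots\cup K^p$.

(ii) The fibres have at most $p$ points. The orbit relation $(r,s)(H)$ is closed, so $Y$ is compact Hausdorff. Since $X$ is open in $\cG$, the set $(r,s)(H\setminus X)$ is compact, and by principality it misses the diagonal. So $\pi$ is locally injective, and $Y$ is a finite union of closed sets homeomorphic to compact subsets of $X$. The sum theorem \cite[Theorem 7.2.1]{Eng} gives $\dim Y\le\dim X$.
\end{proof}

The next lemma is a variant of \cite[Proposition 7.1]{GWY}.

\begin{lem}\label{lem:functions}
Suppose $\dad(\cG)\le m$. Let $K=K^{-1}\subset\cG$ be compact with $s(K)\subset K$, and let $\eta>0$. Then there are $u_0,\ldots,u_m\in C_{\mathrm c}(X,[0,1])$ and compact subgroupoids $H_0,\ldots,H_m$ such that
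\begin{enumerate}
\item[\rm(1)] $\max_ju_j=1$ on $s(K)$,
\item[\rm(2)] $|u_j(r(g))-u_j(s(g))|\le\eta$ for $g\in K$,
\item[\rm(3)] $K\cap s^{-1}(\supp u_j)\subset H_j$.
\end{enumerate}
If $X$ is totally disconnected, the $u_j$ can be taken locally constant.
\end{lem}

\begin{proof}
For $B\subset\cG$ and $U\subset X$ put $B\cdot U=r(B\cap s^{-1}(U))$. Choose an integer $R\ge1/\eta$ and an open relatively compact set $W=W^{-1}\supset K$ with $s(W)\subset W$. There is an open cover $U_0,\ldots,U_m$ of $s(W)$, by subsets of $s(W)$, such that the arrows of $W^{2R+3}$ with both ends in $U_j$ generate a relatively compact subgroupoid $\cG_j$.

Take compact sets $C_{j,0}\subset U_j$ covering $s(K)$. For $t=1,\ldots,R$ choose inductively $v_{j,t}\in C_{\mathrm c}(X,[0,1])$ which equals $1$ on $C_{j,t-1}\cup K\cdot C_{j,t-1}$ and whose support $C_{j,t}$ lies in the open set $W^t\cdot U_j$. In the totally disconnected case, use characteristic functions. Set $u_j=\frac1R\sum_{t=1}^Rv_{j,t}$. Then (1) holds. For $g\in K$ and $t<R$ we have $v_{j,t}(s(g))\le v_{j,t+1}(r(g))$, and (2) follows by symmetry.

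Let $H_j$ be generated by the compact set $K\cap s^{-1}(\supp u_j)$. Both ends of each generator lie in $W^{R+1}\cdot U_j$. For every point $x$ of the latter set choose $k_x\in W^{R+1}$ with $r(k_x)=x$ and $s(k_x)\in U_j$. Then $k_{r(g)}^{-1}gk_{s(g)}\in\cG_j$ for each generator $g$, hence for each $g\in H_j$. So $H_j\subset W^{R+1}\cG_jW^{R+1}$, and $H_j$ is compact by Lemma~\ref{lem:compact}(i).
\end{proof}

\section{Colouring orbit spaces}\label{sec:colouring}

\noindent
This section contains the topological part of the upper bound. Throughout, $\cG$ is a principal groupoid with $\dad(\cG)\le m<\infty$ and $\dim X\le n<\infty$. We fix arbitrary compact subgroupoids $H_0,\ldots,H_m$, with orbit maps $\pi_j:H_j^{(0)}\to Y_j$, and an open cover $\mathcal O_j$ of each $Y_j$.

\begin{prop}\label{prop:colouring}
There are finite open covers $\mathcal W_j$ of $Y_j$ refining $\mathcal O_j$, and a colouring of $\bigsqcup_j\mathcal W_j$ with $m+n+1$ colours, such that distinct members of the same colour have disjoint preimages in $X$.
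\end{prop}

The proof needs a Euclidean model and a way of pulling it back. We begin with the model. Distances in $\R^n$ refer to the maximum norm.

\begin{lem}\label{lem:bricks}
Let $m,n\ge0$ and $N=m+n+1$. There are tilings $\mathcal B_0,\ldots,\mathcal B_m$ of $\R^n$ by translates of $[0,1)^n$, and a colouring of $\bigsqcup_j\mathcal B_j$ with $N$ colours, such that distinct members of the same colour are at distance at least $1/N$. Each coloured tiling is invariant under $N!\,\Z^n$.
\end{lem}

\begin{proof}
We use induction on $n$, for all $m$ simultaneously. For $n=0$, give the only tile of $\mathcal B_j$ the colour $j$.

Let $n\ge1$. The statement for dimension $n-1$, with $m+1$ in place of $m$, provides tilings $\mathcal A_i$ of $\R^{n-1}$, indexed by $i\in\Z/(m+2)\Z$, with the same number $N$ of colours. For $0\le j\le m$ and $t\in\Z$ put
\[
I_{j,t}=\Big\{u\in\R\ \Big|\ \Big\lfloor u+\frac j{m+1}\Big\rfloor=t\Big\},\qquad
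\mathcal B_j=\{A\times I_{j,t}\mid t\in\Z,\ A\in\mathcal A_{j+t}\},
\]
and give $A\times I_{j,t}$ the colour of $A$. Invariance holds because $m+2$ divides $N!$.

Suppose that $A\times I_{j,t}$ and $A'\times I_{j',t'}$, with $j\le j'$, have the same colour and are at distance less than $1/N$. Then $A$ and $A'$ are the same member of $\bigsqcup_i\mathcal A_i$, so
\begin{equation}\label{eq:congruence}
j+t\equiv j'+t'\pmod{m+2}.
\end{equation}
Pick $u\in I_{j,t}$ and $u'\in I_{j',t'}$ with $|u-u'|<1/(m+1)$. If $j<j'$, then
\[
0<\Big(u'+\frac{j'}{m+1}\Big)-\Big(u+\frac j{m+1}\Big)<1.
\]
Hence $t'-t\in\{0,1\}$ and $1\le(j'+t')-(j+t)\le m+1$, contrary to \eqref{eq:congruence}. So $j=j'$. Now $|t-t'|\le1$, and \eqref{eq:congruence} forces $t=t'$.
\end{proof}

Set
\[
\lambda=\frac1{8(n+1)^2},\qquad\rho=\lambda^{m+1}.
\]
The point of the next lemma is that $\rho$ depends neither on $\delta$ nor on the covers $\mathcal O_j$. A \emph{continuum} is a nonempty compact connected Hausdorff space.

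\begin{lem}\label{lem:oscillation}
For every $\delta>0$ there are continuous maps $f_j:Y_j\to\R^n$ such that
\begin{enumerate}
\item[\rm(1)] $\|f_j(\pi_j(x))-f_k(\pi_k(x))\|\le\delta$ for $x\in H_j^{(0)}\cap H_k^{(0)}$,
\item[\rm(2)] every continuum $S\subset Y_j$ with $\diam f_j(S)\le\rho$ lies in a member of $\mathcal O_j$.
\end{enumerate}
\end{lem}

\begin{proof}
\underline{Step 1.} We pass to a larger scale. Apply Lemma~\ref{lem:functions} with $K=\bigcup_jH_j$ and $\eta=\min\{\delta,1\}/16$. This gives functions $u_0,\ldots,u_m$ and compact subgroupoids $H'_0,\ldots,H'_m$, whose orbit maps we denote by $\zeta_i:(H_i')^{(0)}\to Z_i$. Consider the closed sets
\[
Y_{ij}=\pi_j\big(H_j^{(0)}\cap\supp u_i\big)\subset Y_j.
\]
By \ref{lem:functions}(3), an $H_j$-orbit which meets $\supp u_i$ is contained in one $H_i'$-orbit. So there is a continuous map $\kappa_{ij}:Y_{ij}\to Z_i$ with $\kappa_{ij}\pi_j=\zeta_i$ on $\pi_j^{-1}(Y_{ij})$. Its fibres are finite, since those of $\zeta_i$ are.

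By \ref{lem:functions}(2), each point of $Y_j$ has a neighbourhood over which $u_i$ is within $2\eta$ of a constant in $[0,1]$. Patching these constants with a partition of unity, we get a continuous $u_{ij}':Y_j\to[0,1]$ with $|u_{ij}'\pi_j-u_i|\le2\eta$ on $H_j^{(0)}$. The functions $u_{ij}=(u_{ij}'-2\eta)_+$ then satisfy
\begin{equation}\label{eq:frozen}
|u_{ij}\pi_j-u_i|\le4\eta,\qquad u_{ij}=0\text{ outside }Y_{ij},\qquad\max_iu_{ij}\ge3/4.
\end{equation}

\underline{Step 2.} Let $\Delta=\{t\in[0,1]^n\mid\sum_ct_c\le1\}$ be the $n$-simplex. Given continuous maps $\gamma_i:Z_i\to\Delta$, to be chosen in Step~3, define
\[
f_{ij}=\lambda^iu_{ij}\cdot(\gamma_i\kappa_{ij})\ \text{ on }Y_{ij},\qquad f_{ij}=0\ \text{ elsewhere},\qquad f_j=\sum\nolimits_{i=0}^mf_{ij}.
\]
These maps are continuous by \eqref{eq:frozen}. Let $\bar\gamma_i$ be $\gamma_i\zeta_i$, extended by zero to $X$. Then $f_{ij}(\pi_j(x))=\lambda^iu_{ij}(\pi_j(x))\bar\gamma_i(x)$ for all $x\in H_j^{(0)}$. So the left-hand side of (1) is at most $8\eta\sum_i\lambda^i\le\delta$, whatever the $\gamma_i$ are.

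\underline{Step 3.} We choose $\gamma_0,\ldots,\gamma_m$ in this order. Suppose the $\gamma_l$ with $l<i$ are known. For each $j$ take a continuous pseudometric $\sigma_{ij}$ on $Y_j$ whose closed balls of radius $1$ refine $\mathcal O_j$, and such that $\sigma_{ij}(y,y')\le1$ implies
\begin{equation}\label{eq:slow}
|u_{ij}(y)-u_{ij}(y')|\le\rho,\qquad\Big\|\sum\nolimits_{l<i}\big(f_{lj}(y)-f_{lj}(y')\big)\Big\|\le\rho.
\end{equation}
For $z\in Z_i$ the finite set $\kappa_{ij}^{-1}(z)$ can be covered by disjoint open sets of $\sigma_{ij}$-diameter less than $1$, and these also cover the preimage of some neighbourhood of $z$. Hence $Z_i$ has an open cover $\mathcal V$ such that, for all $j$, any continuum in $Y_{ij}$ which $\kappa_{ij}$ maps into a member of $\mathcal V$ has $\sigma_{ij}$-diameter less than $1$.

By Lemma~\ref{lem:compact}(ii) we may assume that $\mathcal V$ is finite and consists of $n+1$ disjoint families. Take a subordinate partition of unity and sum it over each family. Let $\gamma_i$ be the map having the resulting $n+1$ functions as barycentric coordinates. It has the following property.
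\begin{enumerate}
\item[$(*)$] If $S'\subset Y_{ij}$ is a continuum of $\sigma_{ij}$-diameter at least $1$ and $y\in S'$, then there is $y'\in S'$ with $\|\gamma_i\kappa_{ij}(y)-\gamma_i\kappa_{ij}(y')\|\ge8\lambda$.
\end{enumerate}
Indeed, some barycentric coordinate of $\gamma_i\kappa_{ij}$ is at least $1/(n+1)$ at $y$. It must vanish at some $y'\in S'$. Otherwise the connected set $\kappa_{ij}(S')$ would be covered by one of the disjoint families, and so would lie in a single member of $\mathcal V$. Barycentric coordinates are $(n+1)$-Lipschitz, and $(*)$ follows.

\underline{Step 4.} To prove (2), let $S\subset Y_j$ be a continuum which lies in no member of $\mathcal O_j$. Pick $y\in S$ and $i$ with $u_{ij}(y)\ge3/4$, and let $B$ be the closed $\sigma_{ij}$-ball of radius $1$ about $y$. Then $S\not\subset B$. Every component of a proper closed subset of a continuum meets the boundary of that subset \cite[Lemma 6.1.25]{Eng}. So the component $S'$ of $y$ in $S\cap B$ has $\sigma_{ij}$-diameter at least $1$. By \eqref{eq:slow}, $u_{ij}>0$ on $B$, whence $S'\subset Y_{ij}$. With $y'$ as in $(*)$ we get
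\[
\|f_{ij}(y)-f_{ij}(y')\|\ge\lambda^i\big(\tfrac34\cdot8\lambda-\rho\big)\ge6\lambda^{i+1}-\rho.
\]
The terms $f_{lj}$ with $l<i$ together contribute at most $\rho$ to $f_j(y)-f_j(y')$, by \eqref{eq:slow}. Since $f_{lj}$ takes values in $[0,\lambda^l]^n$, those with $l>i$ contribute at most $2\lambda^{i+1}$. Therefore
\[
\diam f_j(S)\ge4\lambda^{i+1}-2\rho\ge2\rho>\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:colouring}]
Rescale the tilings of Lemma~\ref{lem:bricks} so that the cubes have side $\rho$. Distinct cubes of the same colour are then at distance at least $\rho/N$. Take maps $f_j$ from Lemma~\ref{lem:oscillation} for $\delta=\rho/(2N)$.

The compact sets $f_j^{-1}(\overline B)$, $B\in\mathcal B_j$, cover $Y_j$, and only finitely many are nonempty. By \ref{lem:oscillation}(2), each of their components lies in a member of $\mathcal O_j$. In a compact Hausdorff space a component is the intersection of the clopen sets containing it. So $f_j^{-1}(\overline B)$ splits into finitely many disjoint compact pieces, each inside a member of $\mathcal O_j$. Give these pieces the colour of $B$.

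Distinct pieces of the same colour have disjoint preimages in $X$. This is clear if they come from the same member of $\bigsqcup_j\mathcal B_j$. If they come from distinct members $B\in\mathcal B_j$ and $B'\in\mathcal B_k$, a common point $x$ of the preimages would satisfy $f_j(\pi_j(x))\in\overline B$ and $f_k(\pi_k(x))\in\overline{B'}$, contrary to \ref{lem:oscillation}(1).

The preimages are compact, so they have open neighbourhoods in $X$ which are still disjoint within each colour. Finally, enlarge each piece to an open set which lies in a member of $\mathcal O_j$ and whose preimage lies in the chosen neighbourhood.
\end{proof}

\section{Diagonal dimension of groupoids}\label{sec:main}

\noindent
We now prove the main theorem. A twist $\Sigma$ over $\cG$ will be viewed as a Fell line bundle $L$ over $\cG$; see \cite{Kum} and \cite[Section 4]{Ren} for the following standard facts. The algebra $A=\Csr(\cG,\Sigma)$ is the completion of the convolution algebra $C_{\mathrm c}(\cG,\Sigma)$ of sections of $L$ with respect to the regular representations
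\[
(\lambda_x(a)\xi)(g)=\sum\nolimits_{k\in\cG_x}a(gk^{-1})\xi(k),\qquad\xi\in\bigoplus\nolimits_{g\in\cG_x}L_g,\quad x\in X.
\]
Each $a\in A$ is determined by a continuous section vanishing at infinity, with $\sup_g|a(g)|\le\|a\|$, and products are given by convolution. If $a$ vanishes outside a bisection, then $\sup_g|a(g)|=\|a\|$ and $a$ normalises $D=C_0(X)$. The compactly supported sections of this kind span $C_{\mathrm c}(\cG,\Sigma)$. If $\cG$ is principal, every normaliser vanishes outside a bisection.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a twist over a principal groupoid $\cG$. Then
\begin{align}
\ddim\big(C_0(X)\subset\Csr(\cG,\Sigma)\big)&\le\dad(\cG)+\dim X,\label{eq:upper}\\
\ddim\big(C_0(X)\subset\Csr(\cG,\Sigma)\big)&\ge\max\{\dad(\cG),\dim X\}.\label{eq:lower}
\end{align}
\end{thm}

For the upper bound we need approximations near a single orbit of a compact subgroupoid. Nearby orbits may be smaller, so the matrix blocks are built only from arrows which persist in a neighbourhood. A similar choice of blocks is made in \cite{Kop}.

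\begin{lem}\label{lem:local}
Let $H$ be a compact subgroupoid of the principal groupoid $\cG$, with orbit map $\pi:H^{(0)}\to Y$. For $q\in C(Y)$ let $\tilde q$ be the function on $\cG$ which is $q\pi s=q\pi r$ on $H$ and zero elsewhere. Let $\mathcal E\subset C_{\mathrm c}(\cG,\Sigma)$ be a finite set of sections vanishing outside $H$, let $\e>0$, and let $y\in Y$.

Then there are an open neighbourhood $O$ of $y$, a (possibly zero) finite-dimensional $\Cs$-algebra $F$ with a masa $D_F$, and a c.p.c.\ map $\psi:A\to F$ with $\psi(D)\subset D_F$, such that the following holds. For every continuous $q:Y\to[0,1]$ supported in $O$ there is a c.p.c.\ order zero map $\varphi_q:F\to A$ such that
\begin{enumerate}
\item[\rm(1)] $\varphi_q$ takes matrix units to normalisers of $D$,
\item[\rm(2)] all sections in the range of $\varphi_q$ vanish wherever $\tilde q$ does,
\item[\rm(3)] for $b\in\mathcal E$, the section $\varphi_q\psi(b)$ vanishes wherever $b$ does, and $|\varphi_q\psi(b)-\tilde qb|\le\e\tilde q$ pointwise.
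\end{enumerate}
\end{lem}

\begin{proof}
Products of open sets are open, so the interior $H^\circ$ of $H$ in $\cG$ is a subgroupoid. By continuity, each $b\in\mathcal E$ vanishes outside $H^\circ$. Let
\[
P=\{g\in H^\circ\mid\pi(s(g))=y\}.
\]
This is a finite principal groupoid. Let $F$ be its $\Cs$-algebra, with matrix units $(e_g)_{g\in P}$ and with $D_F$ spanned by the $e_x$, $x\in P^{(0)}$.

In each $P$-orbit choose a point $x$ and a small open neighbourhood $T_x\subset H^\circ\cap X$ of $x$, and let $v_x=1$ on $T_x$. For each $g\in P_x\setminus\{x\}$ choose an open bisection $T_g\subset H^\circ$ containing $g$ with $s(T_g)=T_x$, and a continuous section $v_g$ of modulus one over $T_g$. For $g,k\in P_x$ put $T_{gk^{-1}}=T_gT_k^{-1}$ and $v_{gk^{-1}}=v_gv_k^*$. This defines $T_g$ and $v_g$ for all $g\in P$, compatibly with products and inverses. On $T_g$ write $b=\beta_{b,g}v_g$ with a continuous scalar function $\beta_{b,g}$. After shrinking the initial neighbourhoods we may assume:
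\begin{itemize}
\item the sets $T_x$, $x\in P^{(0)}$, are disjoint, and $\overline{T_x}\cap\pi^{-1}(y)=\{x\}$;
\item for $b\in\mathcal E$ and $g\in P$ we have $|\beta_{b,g}-\beta_{b,g}(g)|\le\e$ on $T_g$, and $\beta_{b,g}$ has no zeros if $b(g)\ne0$.
\end{itemize}
Since $P$ is principal, the sets $T_g$ are then disjoint too. The open set
\[
\Omega=\bigcup\nolimits_{g\in P}T_g\ \cup\ \{k\in\cG\mid|b(k)|<\e\text{ for all }b\in\mathcal E\}
\]
contains every arrow of $H$ over $y$. Each boundary $\partial T_x$ is a compact subset of $H^{(0)}$ which misses $\pi^{-1}(y)$. So
\[
O=Y\setminus\Big(\pi s(H\setminus\Omega)\cup\bigcup\nolimits_{x\in P^{(0)}}\pi(\partial T_x)\Big)
\]
is an open neighbourhood of $y$.

Define $\psi(a)=\sum_{g\in P}a_ge_g$, where the scalars $a_g$ are given by $a(g)=a_gv_g(g)$. On the block with base point $x$, this is the compression of $\lambda_x$ to the span of the orthonormal vectors $v_g(g)$, $g\in P_x$. Hence $\psi$ is c.p.c., and clearly $\psi(D)\subset D_F$.

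Let $q$ be supported in $O$. Then $\pi^{-1}(\supp q)\cap T_x$ is compact for each $x\in P^{(0)}$. So for $f\in C_0((0,1])$ the section $f(\tilde q)v_g$ over $T_g$ extends by zero to an element of $C_{\mathrm c}(\cG,\Sigma)$. The assignment $f\otimes e_g\mapsto f(\tilde q)v_g$ is a $^*$-homomorphism $C_0((0,1])\otimes F\to A$. Therefore $\varphi_q(e_g)=\tilde qv_g$ defines a c.p.c.\ order zero map, and it satisfies (1) and (2).

The section $\varphi_q\psi(b)$ equals $\tilde q\beta_{b,g}(g)v_g$ on $T_g$, so (3) holds there. At any other point $k$ it is zero, and either $\tilde q(k)=0$, or $k\in\Omega$ and hence $|b(k)|<\e$. This proves (3).
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
We may assume that $m=\dad(\cG)$ and $n=\dim X$ are finite. The maps $\varphi\psi$ constructed below have norm at most $m+n+1$. So it suffices to approximate a finite set $\mathcal F\subset C_{\mathrm c}(\cG,\Sigma)$ of contractions, each vanishing outside a bisection. Let $\e>0$, and let $K=K^{-1}$ be a compact set containing their supports, with $s(K)\subset K$. Take $u_j$ and $H_j$ from Lemma~\ref{lem:functions} for $K$ and $\eta=\e$.

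Put $u=(u_0,\ldots,u_m)$ and $h=(h_0,\ldots,h_m)=u/\max\{1,\|u\|_2\}$. Then $\|h\|_2=1$ on $s(K)$. The retraction onto the Euclidean unit ball is $1$-Lipschitz, so $\|h(r(g))-h(s(g))\|_2\le(m+1)\e$ for $g\in K$. Since $\sum_j(h_jah_j)(g)=\langle h(r(g)),h(s(g))\rangle\,a(g)$, we obtain the pointwise estimate
\begin{equation}\label{eq:localise}
\Big|a-\sum\nolimits_jh_jah_j\Big|\le(m+1)\e,\qquad a\in\mathcal F.
\end{equation}

By \ref{lem:functions}(3), the sections in $h_j\mathcal Fh_j$ vanish outside $H_j$. Apply Lemma~\ref{lem:local} to them at every point of the orbit space $Y_j$. The resulting neighbourhoods form an open cover $\mathcal O_j$. Let $\mathcal W_j$ be the coloured refinements given by Proposition~\ref{prop:colouring}, and let $(q_W)_{W\in\mathcal W_j}$ be a partition of unity on $Y_j$ with $\supp q_W\subset W$. For each $W$ choose a member of $\mathcal O_j$ containing it, and let $F_W$, $\psi_W$ and $\varphi_W=\varphi_{q_W}$ be the corresponding data. Define
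\[
F=\bigoplus_j\bigoplus_{W\in\mathcal W_j}F_W,\qquad
\psi(a)=\bigoplus_j\bigoplus_{W\in\mathcal W_j}\psi_W(h_jah_j),\qquad
\varphi=\sum_j\sum_{W\in\mathcal W_j}\varphi_W,
\]
and let $D_F$ be the direct sum of the masas. Then $\psi$ is c.p.c., $\psi(D)\subset D_F$, and $\varphi$ takes matrix units to normalisers.

By \ref{lem:local}(2), a section in the range of $\varphi_W$ is nonzero only at arrows with both ends in $\pi_j^{-1}(W)$. So the maps $\varphi_W$ belonging to one colour have orthogonal ranges, and their sum is c.p.c.\ order zero. This splits $F$ into $m+n+1$ summands as required.

Finally, let $a\in\mathcal F$. Summing \ref{lem:local}(3) over $W\in\mathcal W_j$ gives
\[
\Big|\sum\nolimits_{W\in\mathcal W_j}\varphi_W\psi_W(h_jah_j)-h_jah_j\Big|\le\e.
\]
With \eqref{eq:localise} we get $|\varphi\psi(a)-a|\le2(m+1)\e$ pointwise. The section $\varphi\psi(a)-a$ vanishes wherever $a$ does, hence outside a bisection. So the same estimate holds in norm.
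\end{proof}

The lower bound extends \cite[Remark 2.2(i) and Theorem 6.7]{LLW}. We give a short argument which allows for a twist.

\begin{proof}[Proof of \eqref{eq:lower}]
Suppose $\ddim(D\subset A)=d<\infty$ and put $c=1/(4(d+1))$. Given a compact set $K\subset\cG$, choose a finite set $\mathcal F\subset C_{\mathrm c}(\cG,\Sigma)$ of contractions with $\max_{a\in\mathcal F}|a(g)|=1$ for all $g\in K$. Choose a positive contraction $h\in D$ with $ha=ah=a$ for $a\in\mathcal F$. By \cite[Proposition 2.3]{LLW} there are $D_F\subset F$ and $\varphi$ as in Definition~\ref{def:ddim}, and contractions $b_a\in F$ and $b_h\in D_F$, such that the elements $h_i=\varphi^{(i)}(b_h^{(i)})$ satisfy
\begin{equation}\label{eq:onesided}
\Big\|h-\sum\nolimits_ih_i\Big\|<c,\qquad\|h_ia-\varphi^{(i)}(b_a^{(i)})\|<c\quad(a\in\mathcal F).
\end{equation}
Moreover $\varphi(D_F)\subset D$ by \cite[Proposition 1.9(i)]{LLW}. As $h=1$ on $s(K)\cup r(K)$, the open sets $U_i=\{x\mid|h_i(x)|>2c\}$ cover $s(K)\cup r(K)$.

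Fix $i$, and let $v_{kl}$ be the images under $\varphi^{(i)}$ of a system of matrix units of $F^{(i)}$. The $v_{kk}$ are orthogonal positive functions. By the structure theorem for order zero maps \cite{WZ}, $v_{kl}v_{lp}=v_{kp}v_{pp}$. Since $v_{kl}=v_{lk}^*$ vanishes outside a bisection, it follows that
\[
|v_{kl}(g)|=v_{kk}(r(g))=v_{ll}(s(g))\quad\text{whenever }v_{kl}(g)\ne0.
\]
These identities show that at most one $v_{kl}$ is nonzero at any arrow, and that the compact set $H=\bigcup_{k,l}\{g\mid|v_{kl}(g)|\ge c\}$ is a subgroupoid. If $g\in K$ and $r(g)\in U_i$, then \eqref{eq:onesided} gives $|\varphi^{(i)}(b_a^{(i)})(g)|>c$ for some $a\in\mathcal F$. The entries of $b_a$ have modulus at most one, so $g\in H$. Hence $\dad(\cG)\le d$.

Now let $K\subset X$, and let $\mathcal U$ be a cover of $K$ by open subsets of $X$. We may take $\mathcal F$ to consist of functions $X\to[0,1]$, each supported in a member of $\mathcal U$. For fixed $i$, the open sets $V_k=U_i\cap\{v_{kk}>0\}$ partition $U_i$. On $V_k$ the quotient $\varphi^{(i)}(b_a^{(i)})/h_i$ is constant, and by \eqref{eq:onesided} it differs from $a$ by less than $1/2$. If $V_k$ meets $K$, some $a\in\mathcal F$ takes the value $1$ on $V_k$, and therefore has no zero there. So $V_k$ lies in a member of $\mathcal U$. Hence $\dim K\le d$.
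\end{proof}

\begin{rem}
(i) For actions one has $\dad(X,G)\le\tdim(X,G)$ by \cite[Theorem 5.14]{Ker}; see \cite[Remark 6.12]{LLW} for non-metrisable $X$. This completes the proof of Theorem~\ref{thm:B}.

(ii) The two bounds coincide if $\dim X=0$ or $\dad(\cG)=0$. The first case confirms the expectation of \cite[Remark 6.8]{LLW}. The second shows that Blackadar's diagonal in the CAR algebra, for which \cite[Remark 6.10]{LLW} gives a value between $1$ and $3$, has diagonal dimension $1$.

(iii) Nuclear dimension is at most diagonal dimension, so \eqref{eq:upper} also bounds the nuclear dimension of $\Csr(\cG,\Sigma)$.
\end{rem}

For separable algebras we also obtain an additive form of the main estimate of \cite{Kop}.

\begin{cor}
Let $D=C_0(X)$ be a diagonal in a separable $\Cs$-algebra $A$, and let $D\subset B\subset A$ be an intermediate $\Cs$-algebra. Then
\[
\ddim(D\subset B)\le\ddim(D\subset A)+\dim X.
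\]
\end{cor}

\begin{proof}
We may assume that the right-hand side is finite, so that $A$ is nuclear. By \cite{Kum,Ren}, $A=\Csr(\cG,\Sigma)$ with $\cG$ principal. By \cite{BEFPR}, $B=\Csr(\mathcal H,\Sigma|_{\mathcal H})$ for an open subgroupoid $\mathcal H\supset X$. Apply Lemma~\ref{lem:functions} in $\cG$ to a compact set $K=K^{-1}\subset\mathcal H$ containing $s(K)$. By Lemma~\ref{lem:compact}(i), each $K\cap H_j$ generates a compact subgroupoid, which lies in $\mathcal H$. The sets $\{u_j>0\}$ thus show that $\dad(\mathcal H)\le\dad(\cG)$. Now use \eqref{eq:upper} for $\mathcal H$ and \eqref{eq:lower} for $\cG$.
\end{proof}

\section{Topological dynamical systems}\label{sec:actions}

\noindent
In this section we prove lower bounds which match \eqref{eq:upper}. In view of \eqref{eq:LLW}, it is enough to do so for fine tower dimension.

Recall from \cite{Ker} and \cite[Definition 5.2]{LLW} what $\ftdim(X,G)\le d$ means. For each finite $E\subset G$ and each open cover $\mathcal U$ of $X$, there is a finite family $(V_j,S_j)_{j\in J}$, with $V_j\subset X$ open and $S_j\subset G$ finite, and a colouring of $J$ with $d+1$ colours, such that:
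\begin{itemize}
\item the \emph{levels} $sV_j$, $s\in S_j$, refine $\mathcal U$;
\item the levels of any one colour are pairwise disjoint;
\item the levels $tV_j$ with $Et\subset S_j$ cover $X$.
\end{itemize}
Aspherical manifolds are understood to be connected.

\begin{thm}\label{thm:lower}
Let a countable group $G$ act freely on a nonempty compact Hausdorff space $X$.
\begin{enumerate}
\item[\rm(i)] If $G$ is not locally finite, then $\ftdim(X,G)\ge1+\dim X$.
\item[\rm(ii)] If $X$ is a closed aspherical manifold, and $G$ contains the fundamental group $\Gamma$ of a closed aspherical $m$-manifold, then $\ftdim(X,G)\ge m+\dim X$.
\item[\rm(iii)] Suppose that $X$ is a metric space and $\Z^m\cong\Gamma\le G$. If $C\subset X$ is a nonempty closed set such that $g|_C:C\to X$ is isometric for all $g\in\Gamma$, then $\ftdim(X,G)\ge m+\dim C$.
\end{enumerate}
\end{thm}

All three proofs start by unfolding the towers to a cover of $G\times X$. Assume $d=\ftdim(X,G)<\infty$, and take a family as above for a finite set $E\ni e$ and a cover $\mathcal U$. By shrinking the cover we find compact sets $V_j'\subset V_j$ such that the sets $tV_j'$ with $Et\subset S_j$ still cover $X$. For $R=(j,h)\in J\times G$ put
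\[
S_R=S_jh^{-1},\qquad V_R=hV_j,\qquad V_R'=hV_j',
\]
and give the \emph{rectangle} $S_R\times V_R$ the colour of $j$. Then:
\begin{enumerate}
\item[(R1)] Rectangles with distinct indices and the same colour are disjoint.
\item[(R2)] For each $(g,x)\in G\times X$ there is $R$ with $Eg\subset S_R$ and $x\in V_R'$.
\item[(R3)] If $g\in S_R$, then $gV_R$ lies in a member of $\mathcal U$.
\end{enumerate}
Indeed, $(g,x)\in S_R\times V_R$ means that $gh\in S_j$ and that $gx$ lies in the level $ghV_j$. This gives (R1) and (R3). For (R2), choose $j$ and $t$ with $gx\in tV_j'$ and $Et\subset S_j$, and put $h=g^{-1}t$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $E=E^{-1}\ni e$ be a finite set generating an infinite subgroup. There are distinct elements $g_0=e,g_1,g_2,\ldots$ with $g_{t+1}\in Eg_t$. Let $\mathcal U$ be any finite open cover. Only finitely many indices $R$ satisfy $e\in S_R$. For these put
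\[
\ell(R)=\max\{t\mid g_0,\ldots,g_t\in S_R\},
\]
and list them as $R_1,\ldots,R_p$ with $\ell(R_1)\ge\ldots\ge\ell(R_p)$. The sets
\[
A_k=V_{R_k}'\setminus\bigcup\nolimits_{l<k}V_{R_l}'
\]
cover $X$ by (R2). Their closures satisfy $\overline{A_k}\subset V_{R_k}$, so they refine $\mathcal U$ by (R3).

Suppose a point lies in $\overline{A_{k_0}}\cap\ldots\cap\overline{A_{k_d}}$ with $k_0<\ldots<k_d$. Its neighbourhood $\bigcap_iV_{R_{k_i}}$ then contains some $y\in A_{k_d}$. Put $t=\ell(R_{k_d})$. The point $(g_t,y)$ lies in the $d+1$ rectangles indexed by the $R_{k_i}$, and by (R1) it lies in no other. So (R2) gives an $i$ with $g_{t+1}\in S_{R_{k_i}}$ and $y\in V_{R_{k_i}}'$. The first condition implies $\ell(R_{k_i})>t$, so $i<d$. The second then contradicts $y\in A_{k_d}$.

Thus every finite open cover has a finite closed refinement in which no point belongs to more than $d$ sets. Such a refinement can be enlarged to an open one with the same intersection pattern \cite[Theorem 7.1.4]{Eng}. Hence $\dim X\le d-1$.
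\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii) and (iii)]
Let $\Gamma$ act by deck transformations on the universal cover $\tilde M$ of a closed aspherical $m$-manifold $M$; in (iii) we take $\tilde M=\R^m$. Choose a compact $Q\subset\tilde M$ with $\Gamma Q=\tilde M$, and take $E=\{g\in\Gamma\mid gQ\cap Q\ne\emptyset\}$. For $p\in\tilde M$, the set $\Gamma(p)=\{g\in\Gamma\mid gp\in Q\}$ is nonempty, and it is contained in $Eg$ for each of its elements $g$. Define
\[
P_R=\{p\in\tilde M\mid\Gamma(p)\subset S_R\}=\tilde M\setminus\bigcup\nolimits_{g\in\Gamma\setminus S_R}g^{-1}Q.
\]
This set is open, because the translates of $Q$ form a locally finite family. By (R2) the sets $P_R\times V_R$ cover $\tilde M\times X$, and by (R1) those of one colour are disjoint. Under the diagonal action, $k\in\Gamma$ carries the set with index $(j,h)$ onto the one with index $(j,kh)$.

(ii) Let $\mathcal U$ consist of contractible open sets. The quotient $Y=(\tilde M\times X)/\Gamma$ is a bundle over $M$ with fibre $X$, hence a closed aspherical manifold of dimension $m+\dim X$. Each $P_R\times V_R$ is disjoint from its nontrivial translates, so it maps homeomorphically onto an open subset of $Y$. Two such images of the same colour are equal or disjoint. By (R3), a nonempty $P_R\times V_R$ lies in a contractible set $\tilde M\times g^{-1}U$ with $U\in\mathcal U$, so its image is null-homotopic in $Y$. As $Y$ is path connected, the union of the images of one colour is null-homotopic in $Y$ as well.

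So $Y$ is covered by $d+1$ open sets which are null-homotopic in $Y$. By the theorem of Eilenberg and Ganea \cite{EG}, a closed aspherical manifold $Y$ requires at least $\dim Y+1$ such sets.

(iii) Let $\mathcal U$ have mesh less than $\e$. If $P_R\ne\emptyset$, then $S_R$ meets $\Gamma$, so $\diam(V_R\cap C)<\e$ by (R3). We have $P_R\subset(S_R\cap\Gamma)^{-1}Q$ and $S_RS_R^{-1}=S_jS_j^{-1}$, so the sets $P_R\subset\R^m$ have uniformly bounded diameters. Restrict the cover to $[0,L]^m\times C$ for large $L$ and rescale the first factor. We get an open cover of $[0,1]^m\times C$ with mesh less than $\e$ and multiplicity at most $d+1$. Since $\e$ was arbitrary, $d\ge\dim([0,1]^m\times C)$. The last number is $m+\dim C$ by \cite{Mor}.
\end{proof}

To evaluate the upper bound we use a known result. If a finitely generated virtually nilpotent group $G$ acts freely on a nonempty, finite-dimensional, compact metrisable space $X$, then
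\begin{equation}\label{eq:nilpotent}
\dad(X,G)=\asdim(G)=\text{the Hirsch length of }G.
\end{equation}
Indeed, $\dad(X,G)$ is finite by \cite[Corollary 1.10]{Bar} and \cite[Theorem 5.14]{Ker}. Pilgrim \cite{Pil} proved that for a free action of a countable group on such a space it is either infinite or equal to $\asdim(G)$. For the last equality see \cite{DS}.

\begin{cor}\label{cor:exact}
Every free action on a nonempty compact Hausdorff space with $\dad(X,G)\le1$ satisfies
\[
\ftdim(X,G)=\ddim(X,G)=\dad(X,G)+\dim X.
\]
In the three cases of Theorem~\ref{thm:C}, both dimensions equal $\asdim(G)+\dim X$.
\end{cor}

\begin{proof}
By \eqref{eq:LLW} and \eqref{eq:upper},
\[
\dim X\le\ftdim(X,G)\le\ddim(X,G)\le\dad(X,G)+\dim X.
\]
This settles the cases $\dim X=\infty$ and $\dad(X,G)=0$. If $\dad(X,G)=1$, then $G$ is not locally finite, and Theorem~\ref{thm:lower}(i) applies. By \eqref{eq:nilpotent} this covers case (i) of Theorem~\ref{thm:C}.

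In case (ii), a finite index subgroup of $G$ is the fundamental group of a closed nilmanifold, whose dimension is the Hirsch length. So \eqref{eq:nilpotent} and Theorem~\ref{thm:lower}(ii) give the claim. In case (iii), choose an invariant metric and use \eqref{eq:nilpotent} and Theorem~\ref{thm:lower}(iii) with $C=X$.
\end{proof}

\section{Further examples}\label{sec:examples}

\noindent
We finish by showing that, for $\Z^m$, our bounds are the only constraints which $m$ and $\dim X$ impose.

\begin{thm}\label{thm:range}
Let $m\ge1$ and $n\ge0$. Every free $\Z^m$-action on an $n$-dimensional compact metrisable space $X$ satisfies
\[
\max\{m,n+1\}\le\ddim(X,\Z^m)\le m+n.
\]
For every integer $d$ in this range there is such an action which is minimal and has $\ftdim(X,\Z^m)=\ddim(X,\Z^m)=d$.
\end{thm}

The examples are products of a torus rotation with an odometer in which one orbit has been blown up to cubes. We bound their diagonal dimension through the following criterion; approximations of the same type are used for circle rotations in \cite{LW}.

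Let $G$ act on a compact metric space $X$, let $E=E^{-1}\ni e$ be a finite subset of $G$, and let $\e>0$. An \emph{$(E,\e)$-system} is a finite coloured family of triples $(S_b,q_b,w_b)$. Here $S_b\subset G$ is finite, $q_b\in C(X,[0,1])$, and $w_b:G\to[0,1]$ vanishes outside $S_b$. We require:
\begin{enumerate}
\item[(W1)] the levels $s\{q_b>0\}$, $s\in S_b$, have diameter at most $\e$, and those of one colour are pairwise disjoint;
\item[(W2)] $|w_b(gs)-w_b(s)|\le\e$ for $g\in E$ and $s\in G$;
\item[(W3)] $\sum_{b,s}w_b(s)q_b(s^{-1}x)=1$ for $x\in X$.
\end{enumerate}

\begin{lem}\label{lem:systems}
Suppose $X$ has $(E,\e)$-systems with $d+1$ colours for all $E$ and $\e$.
\begin{enumerate}
\item[\rm(i)] We have $\ddim(X,G)\le d$.
\item[\rm(ii)] If $G$ acts on $\T^k$ by translations via a homomorphism $\alpha:G\to\T^k$, then $X\times\T^k$ has $(E,\e)$-systems with $d+k+1$ colours for all $E$ and $\e$.
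\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $u_g$ for the canonical unitaries. Discard triples with $q_b=0$ and pick $x_b$ with $q_b(x_b)>0$. Let $\lambda_b$ be the representation on $\ell^2(G)$ with $\lambda_b(fu_g)\delta_t=f(gtx_b)\delta_{gt}$. Define
\[
\psi_b(a)=w_b^{1/2}\lambda_b(a)w_b^{1/2}\in\mathcal B(\ell^2(S_b)),\qquad\varphi_b(e_{s,t})=u_sq_bu_t^*.
\]
By (W1), $\psi=\bigoplus_b\psi_b$ and $\varphi=\sum_b\varphi_b$ are maps as in Definition~\ref{def:ddim}. For $g\in E$ we have $\varphi\psi(fu_g)=f'u_g$, where
\[
f'(x)=\sum\nolimits_{b,s}\sqrt{w_b(s)w_b(g^{-1}s)}\,f(sx_b)\,q_b(s^{-1}x).
\]
At most $d+1$ terms are nonzero. So (W1)--(W3) give $\|f'-f\|\le(d+1)\e\|f\|+\omega_f(\e)$, where $\omega_f$ is the modulus of continuity of $f$. This proves (i).

(ii) Fix an $(E,\e)$-system for $X$ with colours $0,\ldots,d$. Put $N=d+k+1$, and take $N$-coloured tilings $\mathcal B_0,\ldots,\mathcal B_d$ of $\R^k$ from Lemma~\ref{lem:bricks}. By Dirichlet's theorem there are arbitrarily large integers $M$ such that $M\alpha(s)$ is within $1/(4N\cdot N!)$ of $0$ for all $s\in\bigcup_bS_b$. Rescale $\T^k$ to $\R^k/(M\,N!\,\Z^k)$. The tilings descend to this torus, and each of these $\alpha(s)$ is within $1/(4N)$ of a point $\nu_s$ of $N!\,\Z^k$.

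For each $j$ choose a partition of unity $(\chi_B)_{B\in\mathcal B_j}$ on the torus, with $\chi_B$ supported in the open $1/(4N)$-neighbourhood of $B$. For $b$ of colour $j$ and $B\in\mathcal B_j$, take the triple $(S_b,q_b\otimes\chi_B,w_b)$ and give it the colour of $B$. Conditions (W2) and (W3) are clear. The diameter condition holds for the maximum of the original metrics once $M$ is large.

Consider two levels of the same new colour, indexed by $(b,B,s)\ne(b',B',s')$. If $b$ and $b'$ had the same old colour and $(b,s)\ne(b',s')$, the levels are disjoint in the first coordinate. Otherwise $B+\nu_s$ and $B'+\nu_{s'}$ are distinct members of $\bigsqcup_j\mathcal B_j$ of the same colour. The second coordinates lie in their open $1/(2N)$-neighbourhoods, which are disjoint.
\end{proof}

From now on $G=\Z^m$, written multiplicatively, and $Z$ is the product of $m$ copies of the $2$-adic integers with the translation action. Fix $z_0\in Z$ and $l\ge0$. Choose a locally constant map $\phi:Z\setminus\{z_0\}\to[0,1]^l$ which has dense image on each punctured neighbourhood of $z_0$. Put
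\[
X_l=\big\{(z,t)\in Z\times([0,1]^l)^G\ \big|\ t_g=\phi(gz)\text{ whenever }gz\ne z_0\big\},
\]
with the action $h(z,t)=(hz,(t_{gh})_g)$. Almost one-to-one extensions of this sort go back to Floyd \cite{Flo}.

The space $X_l$ is compact and metrisable. The projection $\pi:X_l\to Z$ is equivariant, so the action is free. The fibre over $gz_0$ is an $l$-cube in the coordinate $t_{g^{-1}}$, and its diameter tends to zero as $g\to\infty$. All other fibres are points, and by the choice of $\phi$ these points are dense in $X_l$. Hurewicz's theorem \cite[Theorem VI 7]{HW} bounds the dimension of the domain of a closed map by that of the target plus the largest dimension of a fibre. Applied to the projection onto $Z$, it gives
\begin{equation}\label{eq:dimension}
\dim(X_l\times\T^k)=l+k\qquad(k\ge0).
\end{equation}

\begin{lem}\label{lem:blowup}
$X_l$ has $(E,\e)$-systems with $\max\{m,l+1\}+1$ colours for all $E$ and $\e$.
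\end{lem}

\begin{proof}
Put $\eta=\e/4$. Call a function on $Z$ or $G$ \emph{$\eta$-invariant} if translation by an element of $E$ changes it by at most $\eta$. The \emph{$E$-components} of a subset of $Z$ are its components in the graph which joins $z$ to $gz$ for $g\in E$. Since $\dad(Z,G)=m$, normalising the functions of Lemma~\ref{lem:functions} gives a locally constant, $\eta$-invariant partition of unity $p_0,\ldots,p_m$ on $Z$, and a number $L$ bounding the size of the $E$-components of each $\{p_j>0\}$.

We first isolate the large fibres. Choose a finite $B\subset G$ such that the fibres over $Z\setminus Bz_0$ have diameter less than $\e$. Choose finitely supported $\eta$-invariant functions $w,w':G\to[0,1]$ with $w=1$ on $B$ and $w'=1$ on $\supp w$. Let $B'=\supp w'$, and let $V$ be a clopen neighbourhood of $z_0$ whose translates $gV$, $g\in E^{L+1}B'$, are disjoint. The functions $a=\sum_gw(g)1_{gV}$ and $a'=\sum_gw'(g)1_{gV}$ are $\eta$-invariant. Set
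\[
\tilde p_0=(a'-a)+(1-a')p_0,\qquad\tilde p_j=(1-a')p_j\quad(1\le j\le m).
\]
Then $a,\tilde p_0,\ldots,\tilde p_m$ is a locally constant, $\e$-invariant partition of unity. All the $\tilde p_j$ vanish on $Bz_0$, and
\begin{equation}\label{eq:orthogonal}
a\,\tilde p_j=0\qquad(1\le j\le m).
\end{equation}

The $E$-components of each $\{\tilde p_j>0\}$ have bounded size. Only $j=0$ needs an argument. Consider a path in $\{p_0>0\}\cup B'V$ starting in $B'z$, where $z\in V$. An excursion from $B'z$ into the complement of $B'V$ stays in one $E$-component of $\{p_0>0\}$, hence in $E^LB'z$. It can return to $B'V$ only at a point of $E^{L+1}B'z\cap B'V=B'z$. So the whole path stays in $E^LB'z$. Components which miss $B'V$ have at most $L$ points.

The shape of the $E$-component of a point in the clopen set $\{\tilde p_j>0\}$ is therefore locally constant. Taking as base points the lexicographically first point of each component, we partition this set into the levels of finitely many clopen towers $(W,S)$ such that each $Sz$, $z\in W$, is an $E$-component. The set misses $Bz_0$. So after subdividing the bases, each $\pi^{-1}(sW)$ has diameter less than $\e$, and $\tilde p_j$ is constant on each level. For every such tower take the triple $(S,1_{\pi^{-1}(W)},w_W)$ with colour $j$, where $w_W(s)$ is the value of $\tilde p_j$ on $sW$ for $s\in S$. It satisfies (W2), because $\tilde p_j$ is $\e$-invariant and vanishes on $gsW$ whenever $g\in E$, $s\in S$ and $gs\notin S$.

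It remains to account for $a$. Since $\dim X_l=l$, there is a finite partition of unity on the clopen set $\pi^{-1}(V)$, coloured with $1,\ldots,l+1$, in which functions of the same colour are orthogonal, and which is so fine that $\diam s\{q>0\}\le\e$ for each member $q$ and each $s\in\supp w$. Add the triples $(\supp w,q,w)$ with these colours. By \eqref{eq:orthogonal}, their levels do not meet the earlier levels of colours $1,\ldots,m$. Thus (W1) holds, and (W3) is the identity $a+\sum_j\tilde p_j=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The inequalities follow from Theorem~\ref{thm:main}, \eqref{eq:nilpotent}, Theorem~\ref{thm:lower}(i) and \eqref{eq:LLW}.

Given $d$, put $k=d-m$ and $l=n-k$; both are nonnegative. Choose $\alpha:G\to\T^k$ with dense image, and let $X=X_l\times\T^k$. The action is free, and $\dim X=n$ by \eqref{eq:dimension}. Since $\T^k$ is connected, every finite index subgroup of $G$ has dense image under $\alpha$. So $G$ is dense in $Z\times\T^k$ and acts minimally there. A nonempty closed invariant subset of $X$ therefore maps onto $Z\times\T^k$. It then contains all one-point fibres of this map, which are dense. Hence $X$ is minimal.

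Lemmas~\ref{lem:systems} and~\ref{lem:blowup} give
\[
\ddim(X,G)\le\max\{m,l+1\}+k=\max\{d,n+1\}=d.
\]
Theorem~\ref{thm:lower}(iii), with $C=\{x\}\times\T^k$ for any $x\in X_l$, gives $\ftdim(X,G)\ge m+k=d$. By \eqref{eq:LLW}, both dimensions equal $d$.
\end{proof}

Diagonal dimension and fine tower dimension agree for all the actions in Corollary~\ref{cor:exact} and for the examples just constructed. Our arguments do not decide whether they always agree.

\begin{question}
Is $\ddim(X,G)=\ftdim(X,G)$ for every free action on a compact Hausdorff space? A counterexample would need $\dad(X,G)\ge2$ and $\dim X\ge1$.
\end{question}

\end{document}
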